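\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\const}{{\rm const}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
{\large\bf Solutions of loop equations are $\beta$-ensembles,\\ for every $\beta$ and every rational potential}

\bigskip
\textbf{Abstract:}
\end{center}

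The polynomial moments of $\prod_{i<j}(x_i-x_j)^\beta\prod_{i=1}^N\e^{-V(x_i)}dx_i$ obey loop equations. For $\beta=2$ and $V$ a polynomial of degree $d+1$, Eynard proved the converse: all solutions are contour integrals, and they form a space of dimension $\binom{N+d-1}{N}$. We prove the converse for every $\beta\in\CC$, every $V$ with $V'\in\CC(x)$ and any set of hard edges, with no genericity or growth assumption. When $V'$ vanishes at infinity the integrals are taken in Abel's sense. The dimension is given by the same binomial coefficient, unless $V$ is purely logarithmic and all its exponents are resonant. In that case the dimension can jump, and we compute it exactly.

\section{Introduction}

We start from the classical ensembles, see \cite{Mehta,EKR}.

\subsection{Random matrices and $\beta$-ensembles}

The eigenvalues of a real symmetric, Hermitian or quaternionic self-dual random matrix with potential $V$ have a density proportional to
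\begin{equation}
\Phi(x)=\Delta(x)^\beta\prod_{i=1}^N\e^{-V(x_i)},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j),
\end{equation}
on $x_1>\dots>x_N$, with $\beta=1,2,4$ respectively. Here $N\ge1$, $\beta$ is any complex number, and
\[
\kappa=\beta/2,\qquad q=\e^{\ii\pi\beta}.
\]
Let $\PP_N$ be the space of symmetric polynomials in $x_1,\dots,x_N$, and $p_1=\sum_ix_i$. For $f\in\PP_N$ and a polynomial $v$ of one variable, put
\begin{equation}\label{Q}
\begin{aligned}
Q_v(f)&=-\Phi^{-1}\sum_i\frac{\partial}{\partial x_i}\big(v(x_i)f\,\Phi\big)\\
&=\Big(\sum_i(vV'-v')(x_i)-\beta\sum_{i<j}\frac{v(x_i)-v(x_j)}{x_i-x_j}\Big)f-\sum_iv(x_i)\frac{\partial f}{\partial x_i}.
\end{aligned}
\end{equation}
The integral of $Q_v(f)\Phi$ vanishes whenever there is no boundary term.

\subsection{Generalization to rational potentials and hard edges}

Any potential with $V'\in\CC(x)$ can be written
\begin{equation}
\e^{-V(x)}=\e^{-U(x)}\prod_{b\in\BB}(x-b)^{\alpha_b-1},
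\end{equation}
where $\BB\subset\CC$ is finite, $\alpha_b\in\CC$, and $U$ is rational with no pole outside $\BB\cup\{\infty\}$. Let $r_b,r_\infty\ge0$ be the pole orders of $U$. A point $b\in\BB$ is called \emph{regular} if $r_b=0$. A \emph{hard edge} is a regular point with $\alpha_b=1$. Set
\begin{equation}
D(x)=\prod_{b\in\BB}(x-b)^{r_b+1},\qquad R=DV'\in\CC[x],\qquad d=\deg D+r_\infty-1 .
\end{equation}
We leave aside the empty model $\BB=\emptyset$, $V'=0$, so that $d\ge0$.

\begin{definition}[Loop equations]\label{defloop}
Let $\LL\subset\PP_N$ be spanned by the $Q_v(f)$ with $v\in D\,\CC[x]$ and $f\in\PP_N$. The space of solutions of loop equations is $\LL^\perp=\{E\in\PP_N^*\mid E(\LL)=0\}$.
\end{definition}

These are the usual Virasoro constraints of $\beta$-ensembles \cite{AvM}. For $\beta=2$ and $\BB=\emptyset$ they are the equations of \cite[Section 2]{Ey}.

\begin{theorem}[Solutions of loop equations = $\beta$-ensemble integrals]\label{main}
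Let $N$, $\beta$, $V$ and $\BB$ be arbitrary.
\begin{enumerate}
\item Integration is an isomorphism $\EE:H_N\to\LL^\perp$, where $H_N$ is the explicit space of Definitions \ref{defH1} and \ref{defH2}. Every solution has the form
\[
E(f)=\int_Cf\,\Phi\,dx\quad\text{if }r_\infty\ge1,\qquad
E(f)=\lim_{t\to0^+}\int_Cf\,\Phi\,\e^{-tp_1}dx\quad\text{if }r_\infty=0,
\]
where $C$ is a finite linear combination of explicit chains, and the integrals converge absolutely.
\item We have
\[
\dim\LL^\perp=\binom{N+d-1}{N},
\]
except possibly when $U$ is constant and, for every $b\in\BB$, one of the numbers $\alpha_b,\alpha_b+\kappa,\dots,\alpha_b+(N-1)\kappa$ is an integer $\le0$.
\item In the remaining case the dimension is given by Theorem \ref{thres}.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

The case $\beta=2$ with $V$ a polynomial and $\BB=\emptyset$ is the main theorem of Eynard \cite{Ey}, see also \cite{EKR}. Still for $\beta=2$, \cite{Ey} treats rational $V'$ with a pole at infinity. It uses products of contours, and obtains an isomorphism for a set of equations which can be strictly larger than $\LL$, see Section \ref{secpole}. Our upper bound, Lemma \ref{reduction}, is Eynard's recursion on the degree. His lower bound relies on $\Delta^2$ being a polynomial, and has to be replaced.

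The case $N=1$ is the integral representation of semi-classical functionals \cite{MR,Be}. For general $\beta$, uniqueness of the solution for the Hermite and Laguerre weights can be found in \cite{CLZ}.

The geometric tools are classical. For logarithmic potentials with generic exponents, the binomial count of twisted cycles and their description by quantum groups go back to \cite{Ao,FW,Va}. Our cells and our boundary operator come from that theory, see also \cite{Ma}. Twisted cycles at resonant exponents are studied in \cite{MY,KZ}. Thimbles \cite{Ph} are used for irregular conformal blocks in \cite{GT,HLR}. To reach all values of the parameters we use an observation of Etingof \cite{Et}: the distribution $|\Delta|^\beta$, divided by its Gaussian integral, is entire in $\beta$.

\section{Loop equations and measures}\label{sec2}

In this section $r_\infty\ge1$. Then $\deg R=d$ and $\deg D\le d$.

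\subsection{Arcs and thimbles}

A function $\RR^k\to\CC$ is \emph{Nash} if it is real analytic and its graph is semialgebraic. Continuous semialgebraic functions on closed sets grow at most polynomially, and semialgebraic sets have finitely many components \cite[Chapter 2]{BCR}. So if $h$ is Nash and nowhere zero, then $h$, $1/h$ and their derivatives grow at most polynomially. Also $\arg h$ is bounded, since the sets $\pm\Re h>0$, $\pm\Im h>0$ have finitely many components. Hence multiplication by $h^s$ is a continuous operator on the Schwartz space $\mathcal S(\RR^k)$, entire in $s$.

\begin{definition}
A \emph{full arc} is an injective Nash immersion $\gamma:\RR\to\CC\setminus\BB$. A \emph{half arc} is a map $\gamma(u)=\hat\gamma(u^2)$, traversed for $u>0$, where $\hat\gamma:[0,\infty)\to\CC$ is an injective Nash immersion which meets $\BB$ only at its origin $\hat\gamma(0)$, a regular point. An arc is \emph{admissible} if $\Re U(\gamma(u))\ge\epsilon u^2-\const$ for some $\epsilon>0$.
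\end{definition}

On an admissible arc, $\e^{-U(\gamma(u))}$ is a Schwartz function of $u\in\RR$.

\begin{lemma}[Thimbles]\label{thimbles}
There is a rational function $W$, with the same poles and pole orders as $U$, such that
\begin{enumerate}
\item[(a)] $U/W$ has positive real part at each pole;
\item[(b)] the zeros $c_1,\dots,c_d$ of the polynomial $DW'$ are simple, and the $\Im W(c_a)$ are distinct.
\end{enumerate}
For any such $W$, the equations $W(\gamma_a(u))=W(c_a)+u^2$, $\gamma_a(0)=c_a$ define $d$ disjoint admissible arcs, called thimbles. The thimble $\gamma_a$ is a half arc if $c_a\in\BB$, and a full arc otherwise.
\end{lemma}

\begin{proof}
For generic small $\epsilon$ the $d$ zeros $c_a(\epsilon)$ of $D(U'+\epsilon)$ are simple. They are the regular points and the critical points of $U+\epsilon x$. The functions $U(c_a)+\epsilon c_a$ of $\epsilon$ have distinct derivatives $c_a$, so their values are generically distinct. Take $W=\e^{\ii\theta}(U+\epsilon x)$ with $\theta$ small and generic.

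By (b) the half-lines $W(c_a)+\RR_+$ are disjoint, and contain no critical value of $W$, and no image of a regular point, apart from their origins. They therefore lift to disjoint arcs of the stated kind. These are admissible by (a).
\end{proof}

\subsection{Eigenvalue measure and homology}\label{seccells}

Let $(\gamma_a)$ be a finite ordered family of disjoint admissible arcs. For $n=(n_a)$ with $n_a\ge0$ and $|n|=\sum n_a=N$, the \emph{cell} $\gamma^n$ is the set of configurations with $n_a$ points on $\gamma_a$, with increasing parameters $u_i$. We integrate over it with $dx=\prod_ix_i'(u_i)\,du_i$.

To specify the branch of $\Phi$, we fix a continuous $\arg(x-b)$ on each arc. A pair $x\in\gamma_a$, $y\in\gamma_{a'}$, where either $a<a'$, or $a=a'$ and $x$ comes after $y$, contributes $(x-y)^\beta$. We fix one continuous $\arg(x-y)$ for each $a\le a'$.

The integrals converge when $\Re\kappa>0$ and all $\Re\alpha_b>0$, which we call the \emph{convergent range}. There $\Phi$ vanishes when two points collide. By Cauchy's theorem the arcs can then be moved by an isotopy, with their origins fixed and their ends kept in the directions of decay. By dominated convergence they may touch each other at the end of the isotopy.

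Define
\begin{equation}
M_k=\prod_{j=1}^k\frac{\Gamma(1+j\kappa)}{\Gamma(1+\kappa)} .
\end{equation}
If $\gamma_a$ is a half arc with origin $b$, put $\alpha_{a,j}=\alpha_b+(j-1)\kappa$ and $\varepsilon_{a,j}=1/\Gamma(\alpha_{a,j})$. For a full arc put $\varepsilon_{a,j}=1$. The \emph{normalized cells} and their moments are
\begin{equation}
e_n=\Big(\prod_a\frac{\varepsilon_{a,1}\cdots\varepsilon_{a,n_a}}{M_{n_a}}\Big)\gamma^n,\qquad
\EE_{e_n}(f)=\int_{e_n}f\,\Phi\,dx .
\end{equation}

\begin{definition}[Homology space, $r_\infty\ge1$]\label{defH1}
Take the thimbles as arcs. For all values of $\kappa$ and $\alpha=(\alpha_b)$, let $K_N$ be the vector space with basis the symbols $e_n$, $|n|=N$. We set $H_N=K_N$, so that $\dim H_N=\binom{N+d-1}{N}$.
\end{definition}

\subsection{Polynomial moments}

We use the following result, for the reflection groups of types $A$ and $B$.

\begin{theorem}[Etingof {\cite[Sections 3.2.4 and 4.3]{Et}}]\label{etingof}
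The functions on $\RR^k$
\[
\frac{\prod_{i<j}|u_i-u_j|^{2\kappa}}{M_k},\qquad
\frac{\prod_{i<j}|u_i^2-u_j^2|^{2\kappa}\prod_i|u_i|^{2\alpha-1}}{M_k\prod_{j=1}^k\Gamma(\alpha+(j-1)\kappa)}
\]
extend to entire functions of $\kappa$, resp.\ of $(\kappa,\alpha)\in\CC^2$, with values in tempered distributions.
\end{theorem}

By the Mehta and Laguerre--Selberg integrals \cite[Chapter 17]{Mehta}, their values on $\e^{-|u|^2}$ are $\pi^{k/2}2^{-\kappa k(k-1)/2}$ and $1$. In particular these values never vanish.

\begin{proposition}[Normalized integrals satisfy loop equations]\label{entire}
For any disjoint admissible arcs, $\EE_{e_n}(f)$ extends to an entire function of $(\kappa,\alpha)$. We have $\EE_{e_n}(Q_v(f))=0$ for every polynomial $v$ vanishing at the origins of the half arcs. In particular $\EE_{e_n}\in\LL^\perp$.
\end{proposition}

\begin{proof}
In the variables $u$, the cell is a chamber of the group $G$ which permutes the variables of each arc and changes the signs of those on half arcs. Let $T_n$ be $|G|^{-1}$ times the tensor product of the distributions of Theorem \ref{etingof}, using the first for full arcs and the second for half arcs. The functions
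\[
\frac{\gamma(u)-\gamma(u')}{u-u'}\ \text{(full arc)},\qquad
\frac{\gamma(u)-\gamma(u')}{u^2-u'^2}\ \text{(half arc)},\qquad
\gamma_a(u)-\gamma_{a'}(u')\ (a\neq a')
\]
are Nash and nowhere zero. So is $\gamma(u)-b$ if $b\in\BB$ is not the origin of $\gamma$. Hence, in the convergent range,
\begin{equation}\label{dist}
\EE_{e_n}(f)=\big\langle T_n,\ f\,h\,\e^{-\sum_iU(x_i)}\big\rangle ,
\end{equation}
where $h$ is a product of nowhere vanishing Nash functions on $\RR^N$, raised to powers affine in $(\kappa,\alpha)$. To pass from the chamber to $\RR^N$ we used that $h$ is $G$-invariant: a reflection permutes the Nash factors, so it multiplies $h$ by a constant, and this constant is $1$ on the mirror.

The right side of \eqref{dist} is entire. It also defines $\EE_{e_n}(f)$ for any symmetric function $f$ for which the test function is Schwartz, for instance for the rational functions $Q_v(f)$ of the statement. In the convergent range $\EE_{e_n}(Q_v(f))=0$ by Stokes' theorem, since all boundary terms vanish. This identity extends analytically.
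\end{proof}

By linearity we obtain a map $\EE:H_N\to\LL^\perp$, $C\mapsto\EE_C$. The analytic continuation can always be replaced by a change of the domain of integration:

\begin{proposition}[Convergent chains]\label{chains}
Take the thimbles as arcs. For all $\kappa,\alpha,n$ there is a chain $\mathcal C_n$, with a branch of $\Phi$, on which every $f\Phi\,dx$ is absolutely integrable and
\[
\int_{\mathcal C_n}f\,\Phi\,dx=Z_n\,\EE_{e_n}(f),\qquad Z_n\in\CC\setminus\{0\}.
\]
For a given $W$, neither $\mathcal C_n$ nor $Z_n$ depends on $U$.
\end{proposition}

The chains are constructed in Appendix \ref{appchains}.

\subsection{Reduction of moments}

We extend each $E\in\PP_N^*$ to all polynomials by symmetrization. Let $s_{1j}$ exchange $x_1$ and $x_j$, and consider the Dunkl operator \cite{Du}
\[
\nabla g=\frac{\partial g}{\partial x_1}+\kappa\sum_{j\ge2}\frac{g-s_{1j}g}{x_1-x_j}.
\]
Whatever the value of $r_\infty$, every $E\in\LL^\perp$ satisfies
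\begin{equation}\label{dunkl}
E\big(R(x_1)g-\nabla(D(x_1)g)\big)=0\qquad\text{for all }g\in\CC[x_1,\dots,x_N].
\end{equation}
Indeed we may symmetrize $g$ in $x_2,\dots,x_N$. It is then a sum of terms $x_1^kf$ with $f\in\PP_N$. For such a term, the symmetrization of the argument of $E$ is $\frac1NQ_{x^kD}(f)$.

Let $A_{N,d}=\{\mu\in\ZZ^N\mid d>\mu_1\ge\dots\ge\mu_N\ge0\}$, a set with $\binom{N+d-1}{N}$ elements.

\begin{lemma}[Reduction]\label{reduction}
Let $\tau$ be the leading coefficient of $R$. For every monomial $x^\lambda$ there are polynomials $P_{\lambda\mu}$, in $\kappa$ and the coefficients of $R$ and $D$, such that
\[
\tau^{|\lambda|}E(x^\lambda)=\sum_{\mu\in A_{N,d}}P_{\lambda\mu}\,\tau^{|\mu|}E(x^\mu)\qquad\text{for all }E\in\LL^\perp .
\]
\end{lemma}

\begin{proof}
We use recursion on $|\lambda|$, and may assume that $\lambda$ is decreasing. If $\lambda\notin A_{N,d}$, then $\lambda_1\ge d$, and we take $g=x^\lambda/x_1^d$ in \eqref{dunkl}. Since $\deg D\le d$, this expresses $\tau E(x^\lambda)$ through moments of degree less than $|\lambda|$, with polynomial coefficients.
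\end{proof}

\subsection{Every solution is a $\beta$-ensemble integral}

\begin{theorem}[The case $r_\infty\ge1$]\label{th1}
For all $\kappa$ and $\alpha$, the map $\EE:H_N\to\LL^\perp$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, the statement is equivalent to the linear independence of the $\EE_{e_n}$, and also to the invertibility of the square matrix $Y=(\EE_{e_n}(x^\mu))_{\mu\in A_{N,d},\,|n|=N}$. We keep $\kappa$, $\alpha$, $W$ and the thimbles fixed, and let $U$ vary in the convex cone defined by condition (a) of Lemma \ref{thimbles}.

First take $U=\Lambda W$ with $\Lambda\to+\infty$. The distribution $T_n$ is homogeneous, by analytic continuation. So, up to a nonzero factor independent of $f$, \eqref{dist} equals
\[
\big\langle T_n,\ (fh)(u/\sqrt\Lambda)\,\e^{-|u|^2}\big\rangle\ \longrightarrow\ f(c^n)\,h(0)\,\langle T_n,\e^{-|u|^2}\rangle .
\]
Here the test functions converge in $\mathcal S(\RR^N)$, and $c^n$ is the point having $n_a$ coordinates equal to $c_a$. The last two factors are nonzero. The points $c^n$ lie in distinct orbits of the symmetric group, so the evaluations $f\mapsto f(c^n)$ are independent on $\PP_N$. Thus $Y$ is invertible for large $\Lambda$.

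Now move along the segment from $\Lambda W$ to the given $U$, and denote the derivative by a dot. By \eqref{dist}, the derivative of $\EE_{e_n}(f)$ is $-\EE_{e_n}(f\sum_i\dot U(x_i))$. Let $v$ be the polynomial of degree less than $\deg D$ with
\[
v(b)=0\quad\text{if }r_b=0,\qquad v\equiv\dot U/V'\mod (x-b)^{r_b+1}\quad\text{if }r_b\ge1 .
\]
It is well defined and continuous along the segment, since in the second case $V'$ has a pole of order exactly $r_b+1$. Then $\dot U-vV'$ is a polynomial, and so is $f\sum_i\dot U(x_i)-Q_v(f)$. Proposition \ref{entire} and Lemma \ref{reduction} give a linear equation $\dot Y=PY$ with continuous coefficients. Hence $Y$ remains invertible.
\end{proof}

\section{Potentials without growth at infinity}\label{sec3}

In this section $r_\infty=0$. Then $\deg D=d+1$ and $\deg R\le d$, and Lemma \ref{reduction} no longer applies. We add $tx$ to $V$ and determine which integrals are holomorphic at $t=0$.

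\subsection{Setting, arcs and homology}

The potential $V+tx$ has the same $D$, and $d+1$ in place of $d$. Apply Lemma \ref{thimbles} to $U+x$, then rescale $x$ by a complex number so that $W=x+O(1)$ at infinity. The $d+1$ thimbles serve for all $t$ with $\Re t>0$. Theorem \ref{th1} gives isomorphisms $C\mapsto\EE_C^t$ from $K_N$, now of dimension $\binom{N+d}{N}$, onto the solutions for $V+tx$.

Since $\infty$ is a simple pole of $W$, a thimble has at most one end there. These ends have distinct horizontal asymptotes, directed to the right. We number the unbounded thimbles first, as $\gamma_1,\dots,\gamma_\nu$ from top to bottom, and orient them towards $\infty$. In Section \ref{seccells} we choose $\arg(x-b)$ and $\arg(x-y)$ to tend to $0$ when $x\to\infty$ on $\gamma_a$, $a\le\nu$. Then, for $x\in\gamma_a$ and $y\in\gamma_{a'}$ with $a<a'\le\nu$,
\begin{equation}\label{argpi}
\arg(x-y)\to\pi\quad\text{as }y\to\infty .
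\end{equation}
Let $1_a$ be the $a$-th unit vector. The boundary at infinity is defined by
\begin{equation}
\partial\gamma^n=\sum_{a\le\nu,\ n_a\ge1}q^{n_1+\dots+n_{a-1}}\,\gamma^{n-1_a},\qquad \partial_k=M_k\,\partial^k .
\end{equation}
Write $[j]=1+q+\dots+q^{j-1}$, $[k]!=[1]\cdots[k]$, and $\binom{k}{j}_q$ for the Gaussian binomial coefficients. The reflection formula for $\Gamma$ gives
\begin{equation}\label{Mstar}
M_k^*:=[k]!\,M_k=\frac{k!\ \e^{\ii\pi\kappa k(k-1)/2}}{M_k|_{\kappa\to-\kappa}} .
\end{equation}
Let $\QQ_+$ and $\QQ_-$ be the sets of positive and negative \emph{non-integer} rationals. Then $M_k$ is finite and nonzero for $\kappa\notin\QQ_-$, and $M_k^*$ is finite and nonzero for $\kappa\notin\QQ_+$.

The summands of $\partial$ commute up to a factor $q$. By the $q$-multinomial theorem, for $j=(j_1,\dots,j_\nu,0,\dots,0)$ with $|j|=k$ and $0\le j_a\le n_a$, the coefficient of $e_{n-j}$ in $\partial_ke_n$ is
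\begin{equation}\label{coef}
\Theta_{n,j}\,\frac{[k]!}{\prod_a[j_a]!}\,M_k\prod_a\frac{M_{n_a-j_a}}{M_{n_a}}
\ =\ \Theta_{n,j}\,M_k^*\prod_a\binom{n_a}{j_a}_{q}\frac{M^*_{n_a-j_a}}{M^*_{n_a}},
\end{equation}
where
\[
\Theta_{n,j}=q^{\sum_{a<a'}j_{a'}(n_a-j_a)}\prod_a\ \prod_{i=n_a-j_a+1}^{n_a}\varepsilon_{a,i}.
\]
The left side of \eqref{coef} is holomorphic for $\kappa\notin\QQ_-$, and the right side for $\kappa\notin\QQ_+$. The coefficient is therefore entire, and $\partial_k:K_N\to K_{N-k}$ is defined for all $\kappa$ and $\alpha$.

\begin{definition}[Homology space, $r_\infty=0$]\label{defH2}
\[
H_N=\{C\in K_N\mid\partial_kC=0\text{ for }1\le k\le N\}.
\]
\end{definition}

For $\kappa\notin\QQ_-$ this is simply the kernel of $\partial=\partial_1$.

\subsection{Monodromy}

The thimbles and $\BB$ lie inside a half-strip $\Omega=\{\Re x\ge-L_0,\ |\Im x|\le L_0\}$. To detect the boundary at infinity we insert one more regular point $z\notin\Omega$, with exponent $s\in\CC$:
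\[
\Psi_C(t,z,s;f)=\EE^t_C\Big(f\prod_i(1-x_i/z)^{s-1}\Big).
\]
On $\Omega$ we use the branch equal to $1$ at $x=0$.

\begin{lemma}[Monodromy]\label{monodromy}
Let $\kappa,\alpha$ be arbitrary, $C\in K_N$, and $L$ large enough.
\begin{enumerate}
\item[(a)] $\Psi_C(t,-L,s;f)$ extends to an entire function of $(\log t,s)$, with at most power growth as $t\to0$ in sectors. If $C\in H_N$, it is single valued in $t$.
\item[(b)] $\Psi_C(1,z,s;f)$ can be continued once around the circle $|z|=L$, starting from $\ii L$. If it returns to its initial value for all $f\in\PP_N$ and all $s$ in a nonempty open set, then $C\in H_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: differential equations.} The form $\Psi_C$ is an integral as in Proposition \ref{entire}, for the weight $\e^{-V(x)-tx}(1-x/z)^{s-1}$. The polynomial $R$ of this weight has degree $d+2$ and leading coefficient $t$. By Lemma \ref{reduction}, $\Psi_C$ is determined by the vector $Y=(t^{|\mu|}\Psi_C(x^\mu))_{\mu\in A_{N,d+2}}$.

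Differentiating in $t$ inserts $-p_1$. Differentiating in $z$ inserts $-(s-1)\big(N/z+\sum_i(x_i-z)^{-1}\big)$. The poles of the latter are removed by $\Psi_C(Q_D(f))=0$, because for the present weight $Q_D(f)+(s-1)D(z)f\sum_i(x_i-z)^{-1}$ is a polynomial. We obtain
\[
t\,\frac{dY}{dt}=PY,\qquad\text{and at }t=1,\qquad zD(z)\,\frac{dY}{dz}=\tilde PY,
\]
with $P,\tilde P$ polynomial in $t,z,s,\kappa,\alpha$. This gives the continuations and the power growth. It also shows that the continued values of $\Psi_{e_n}$ are entire in $(\kappa,\alpha,s)$. We may thus compute them in the convergent range, with $\Re s>0$.

\emph{Step 2: merging the unbounded arcs.} Squeeze the far parts of $\gamma_1,\dots,\gamma_\nu$ vertically, until they meet at a point $x_0>0$ and then share the tail $\rho=[x_0,\infty)$. Let $\sigma(\gamma^n)$ be the cell built on the arcs stopped at $x_0$. We take $L$ so large that these stopped arcs lie in $|x|<L$.

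On $\rho^k\times\sigma(\gamma^n)$, with $y_1>\dots>y_k$ the points on $\rho$, use the branch in which $\arg(y_i-x)\to0$ as $y_i\to\infty$, for $x$ in $\BB$, on a stopped arc, or before $y_i$ on $\rho$. By \eqref{argpi}, if the outermost point $y_1$ came from $\gamma_a$, its factors differ from this branch by $q^{n_1+\dots+n_{a-1}}$. Repeating this for $y_2,\dots,y_k$, and summing over the arcs they came from, we get the identity between domains of integration
\begin{equation}\label{merge}
\gamma^n=\sum_{k\ge0}\rho^k\times\sigma(\partial^k\gamma^n).
\end{equation}
In both continuations the stopped arcs stay fixed, and only $\rho$ moves.

Let $\eta$ be an arc outside $\Omega$ and avoiding $z$, with both ends going to the right. Suppose that $\rho$ has been moved to the following path: $\rho$ up to a large abscissa $X$, a vertical segment to the incoming part of $\eta$, and the rest of $\eta$. The contribution of the segment vanishes as $X\to\infty$. Thus $\rho^k$ is replaced by $\sum_j\eta^j\times\rho^{k-j}$, with the branches continued along the path. Applying \eqref{merge} to $\partial^j\gamma^n$, we see that $\gamma^n$ is replaced by $\sum_j\eta^j\times\partial^j\gamma^n$. In other words
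\begin{equation}\label{tail}
e_n\ \longmapsto\ e_n+\sum_{k\ge1}\frac{\eta^k}{M_k}\times\partial_ke_n .
\end{equation}

\emph{Step 3: proof of (a).} When $t$ near $1$ is continued to $\e^{-2\pi\ii}t$, the direction of decay turns once counterclockwise, and $\rho$ winds once around $z$ and all the stopped arcs. So \eqref{tail} holds with $\eta$ a large parabola $\eta(u)=(u-\ii L')^2$. This is an admissible full arc. By Proposition \ref{entire} the integrals over $(\eta^k/M_k)\times e_{n'}$ are entire in the parameters. The resulting identity therefore holds for all $\kappa,\alpha,s$. For $C\in H_N$ the terms with $k\ge1$ vanish.

\emph{Step 4: proof of (b).} When $z$ turns counterclockwise, it crosses the positive axis upwards and pushes $\rho$ ahead of it. Let $\gamma_0$ be the half thimble of $W$ with origin $\ii L$. It stays within bounded distance of $\ii L+\RR_+$. Now \eqref{tail} holds with $\eta$ a clockwise loop around $\gamma_0$. Collapsing this loop, by Lemma \ref{collapse}(a), turns $(\eta^k/M_k)\times e_{n'}$ into
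\[
\prod_{j=0}^{k-1}\big(1-\e^{2\pi\ii(s+j\kappa)}\big)\Gamma(s+j\kappa)\ \cdot\ e_{(k,n')},
\]
where $e_{(k,n')}$ is the normalized cell with $k$ points on $\gamma_0$. Everything is again entire, so the identity holds for all parameters. For fixed $\kappa$, the prefactors vanish only on a discrete set of values of $s$. The integrals over the $e_{(k,n')}$ are linearly independent, by Theorem \ref{th1} for the weight of Step 1 and the same $W$. Trivial monodromy thus forces $\partial_kC=0$ for all $k\ge1$.
\end{proof}

\subsection{Solutions of loop equations are integrals}

\begin{lemma}[Growth of moments]\label{growth}
If $r_\infty=0$ and $E\in\LL^\perp$, then $|E(x^\lambda)|\le\const\cdot L_1^{|\lambda|}$ for some $L_1$ and all $\lambda$.
\end{lemma}

The proof is in Appendix \ref{appgrowth}.

\begin{theorem}[The case $r_\infty=0$]\label{th2}
Let $\kappa,\alpha$ be arbitrary. For $C\in H_N$ and $f\in\PP_N$, the function $t\mapsto\EE_C^t(f)$ extends to an entire function. The map $\EE:H_N\to\LL^\perp$, $C\mapsto\EE_C^0$, is an isomorphism.
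\end{theorem}

\begin{proof}
Let $C\in H_N$ and fix $f$. By Lemma \ref{monodromy}(a), $\Psi_C(t,-L,s;f)$ is meromorphic at $t=0$, and its Laurent coefficients are entire in $s$.

The distributions $T_n$ in \eqref{dist} are bounded by one Schwartz norm, which does not depend on $s$ or $t$. On $\Omega$, the function $\e^{-tx}$ and its $x$-derivatives are bounded uniformly for $0<t\le1$. At an end going to a finite pole, $\e^{-U}$ has Gaussian decay in $u$. At an end going to $\infty$, $U$ is bounded and $|x|\sim u^2$. So, if $s$ is real and sufficiently negative, that norm of the test function stays bounded as $t\to0^+$. The polar part of $\Psi_C$ vanishes for these $s$, hence for all $s$. Taking $s=1$ shows that $\EE_C^t(f)$ is entire.

Letting $t\to0$ in the loop equations for $V+tx$ gives $\EE_C^0\in\LL^\perp$. The derivatives of $\EE_C^t(f)$ at $t=0$ are the $\EE_C^0((-p_1)^jf)$. So $\EE_C^0=0$ implies $\EE_C^1=0$, and then $C=0$. This proves injectivity.

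Conversely let $E\in\LL^\perp$, and enlarge $L_0$ so that $L_0>L_1$. By Lemma \ref{growth} and Cauchy's inequalities, $E$ extends to functions holomorphic near the polydisc $|x_i|\le L_0$, continuously for the sup norm. The form $E_1(f)=E(f\e^{-p_1})$ solves the loop equations for $V+x$, as one sees by approximating $\e^{-p_1}$ by its Taylor polynomials. By Theorem \ref{th1}, $E_1=\EE_C^1$ for some $C\in K_N$.

Let $\phi_\tau$ be the symmetrization of $\e^{-\sum\tau_ix_i}$. Both sides of
\begin{equation}\label{laplace}
E_1(f\phi_\tau)=\EE_C^1(f\phi_\tau)
\end{equation}
are holomorphic for $\Re\tau_i>-1$, and they have the same Taylor series at $0$. So \eqref{laplace} holds. Integrate it over $\RR_+^N$ against $\prod_i\tau_i^{-s}\e^{\tau_iz}d\tau_i$, with $\Re s<1$ and $z<-L_0$. The integral converges in the sup norm on the polydisc, and also in $\mathcal S(\RR^N)$ for the test functions in \eqref{dist}. We get
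\[
E_1\Big(f\prod_i(1-x_i/z)^{s-1}\Big)=\Psi_C(1,z,s;f).
\]
This extends to all $z\notin\Omega$. The left side is holomorphic and single valued on $|z|>L_0$, so $C\in H_N$ by Lemma \ref{monodromy}(b). Finally \eqref{laplace} with all $\tau_i=t-1$ reads $E(f\e^{-tp_1})=\EE_C^t(f)$, whence $E=\EE_C^0$.
\end{proof}

In the convergent range, \eqref{merge} shows that $\EE_C^0$ is just the integral over the bounded chain $\sigma(C)$.

\subsection{Dimension}

The \emph{resonances} of $\gamma_a$ form the set
\[
\mathcal R_a=\{j\ge1\mid\varepsilon_{a,j}=0\}.
\]
It is empty for a full arc. For a half arc it consists of the $j$ such that $\alpha_{a,j}$ is an integer $\le0$.

\begin{proposition}\label{dimension}
If some unbounded thimble has no resonance $j\le N$, then $\dim H_N=\binom{N+d-1}{N}$. This is always the case when $U$ is not constant.
\end{proposition}

\begin{proof}
For generic $\kappa$ we have $H_N=\ker\partial$, of dimension at least $\dim K_N-\dim K_{N-1}=\binom{N+d-1}{N}$. The $\partial_k$ depend continuously on $\kappa$, so this lower bound holds for every $\kappa$.

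Let $\gamma_a$ be the given thimble. There are $\binom{N+d-1}{N}$ cells with $n_a=0$, so it suffices to show that each nonzero $C\in H_N$ involves one of them. Let $k$ be the least value of $n_a$ occurring in $C$, and suppose $k\ge1$. The part of $\partial_kC$ with no point on $\gamma_a$ comes only from $n_a=k$ and $j=k1_a$. For these indices \eqref{coef} equals $\Theta_{n,j}\ne0$. So $\partial_kC\ne0$, a contradiction.

For the last assertion, continue the inverse branch of $W$ at $x=\infty$ leftwards along horizontal lines. If it reaches a critical point, the full thimble through that point is unbounded, and we are done. Otherwise the branch extends to an injective entire function. Then $W$ is affine, and so $U$ is constant.
\end{proof}

Together with Theorems \ref{th1} and \ref{th2} and Proposition \ref{chains}, this proves parts 1 and 2 of Theorem \ref{main}.

\section{Logarithmic potentials at resonance}

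Let $U$ be constant. The thimbles are then the $d+1$ horizontal half-lines starting at the points of $\BB$. If $\kappa\in\QQ_\pm$, let $\ell\ge2$ be its denominator, which is the order of $q$.

Cut $\ZZ_+=\{0,1,\dots\}$ between $j-1$ and $j$ for every $j\in\mathcal R_a$. If $\kappa\in\QQ_-$ and $\mathcal R_a\ne\emptyset$, cut also at every multiple $j$ of $\ell$ larger than $\min\mathcal R_a$. For each $a$ this divides $\ZZ_+$ into intervals $I_a$. A \emph{box} is a product $I=I_1\times\dots\times I_{d+1}$, and we put $m_j(I)=\#\{n\in I\mid|n|=j\}$.

\begin{theorem}[Dimension at resonance]\label{thres}
\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa\notin\QQ_+$, then
\[
\dim\LL^\perp=\sum_{\text{boxes }I}\max\big(0,\ m_N(I)-m_{N-1}(I)\big).
\]
\item[(b)] Let $\kappa\in\QQ_+$ and suppose that no $\mathcal R_a$ is empty. Then $\mathcal R_a=\{k_a,k_a+\ell,\dots,k_a'\}$ with $1\le k_a\le\ell$. Put $S=\sum_a(k_a-1)$ and $\sum_{j\in\ZZ}g_jw^j=(1-w)^{-d}\prod_a(1-w^{k_a'})$. We have
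\[
\dim\LL^\perp=\binom{N+d-1}{N}+
\begin{cases}
\ \ \sum_{i\ge1}g_{N-i\ell}&\text{if }2N\le S+1,\\[2pt]
-\sum_{i\ge0}g_{N+i\ell}&\text{if }2N>S+1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

By Theorem \ref{th2} we have to compute $\dim H_N$. The linear algebra below is a form of the Clebsch--Gordan and fusion rules of $U_q(\mathfrak{sl}_2)$, see \cite{RT}. We give direct proofs.

\begin{proof}[Proof of (a)]
By a \emph{module} we mean a graded vector space with operators $\partial^{(k)}$ of degree $-k$, where $\partial^{(0)}=1$. Its \emph{kernel} is the common kernel of the $\partial^{(k)}$, $k\ge1$. Tensor products are defined by
\[
\partial^{(k)}(v\otimes w)=\sum_{j+j'=k}q^{j'(\deg v-j)}\,\partial^{(j)}v\otimes\partial^{(j')}w .
\]
Shifting the degrees in the first factor by $p$ multiplies each term by $q^{pj'}$, and this is undone by rescaling the second factor degree by degree. So shifts commute with tensor products, up to isomorphism.

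Rescale $e_n$ by $\prod_aM^*_{n_a}$ and put $\partial^{(k)}=\partial_k/M_k^*$. By \eqref{coef}, $\bigoplus_NK_N$ is the tensor product over $a$ of the modules with basis $(v_i)_{i\ge0}$ and
\[
\partial^{(j)}v_i=\binom ij_q\,\varepsilon_{a,i-j+1}\cdots\varepsilon_{a,i}\ v_{i-j}.
\]
No operator crosses a cut. This is clear at a resonance. Let $p$ be one of the additional cuts, with $i-j<p\le i$. If $j<\ell$, then $\binom ij_q=0$ because $[p]=0$. If $j\ge\ell$, then $(i-j,i]$ contains a resonance, because $\mathcal R_a+\ell\subset\mathcal R_a$ for $\kappa\in\QQ_-$.

Let $J_k$ be the module with basis $v_0,\dots,v_{k-1}$ and $\partial^{(j)}v_i=\binom ij_qv_{i-j}$. Its kernel is $\CC v_0$. We may truncate infinite intervals beyond $N$. The first interval then spans some $J_k$, after rescaling. On any other interval $[p,p+k)$, the numbers $[1],\dots,[k-1]$ and $[p+1],\dots,[p+k-1]$ are nonzero. So $\partial^{(1)}$ is a single Jordan block and $\partial^{(j)}=(\partial^{(1)})^j/[j]!$ for $j<k$, and the interval spans a shift of $J_k$. Each box therefore spans a shifted tensor product of modules $J_k$.

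By the $q$-Vandermonde identity, $v_i\otimes v_{i'}\mapsto v_{i+i'}$ is a morphism from $J_k\otimes J_{k'}$ onto $J_{k+k'-1}$. The vectors sent to zero are spanned by $w_{i,i'}=v_i\otimes v_{i'+1}-v_{i+1}\otimes v_{i'}$. The two $q$-Pascal rules give
\[
\partial^{(r)}w_{i,i'}=\sum_{j+j'=r}q^{j'(i-j+1)}\binom ij_q\binom{i'}{j'}_q\,w_{i-j,\,i'-j'} ,
\]
so they span a copy of $J_{k-1}\otimes J_{k'-1}$ shifted by $1$. By recursion, the module of a box has a filtration whose quotients are shifted $J_k$'s, all symmetric about the same middle degree. The number of quotients starting in degree $N$ is therefore $\max(0,m_N-m_{N-1})$. This bounds from above the dimension of the kernel in degree $N$.

For the opposite inequality, vary $q$ in the tensor product of the $J_k$. When $q$ is not a root of unity the kernel is $\ker\partial^{(1)}$, of dimension at least $m_N-m_{N-1}$ in degree $N$. This bound persists for all $q\neq0$ by semicontinuity.
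\end{proof}

\begin{proof}[Proof of (b)]
Here $H_N=\ker\partial$. By the left side of \eqref{coef}, the operator $\partial$ preserves each box. There it is a tensor product of Jordan blocks, with the rule $\partial(v\otimes w)=\partial v\otimes w+q^{\deg v}v\otimes\partial w$. If the box has an infinite side, $\partial$ is onto, by descending recursion on the corresponding $n_a$ in each degree.

Decompose the finite boxes into graded Jordan blocks. Let $B_j$ be the number of blocks with lowest degree $j$, and $X_j$ the number with highest degree $j-1$. The finite boxes fill $\prod_a[0,k_a')$, so
\[
g_j=B_j-X_j,\qquad \dim H_N=\dim K_N-\dim K_{N-1}+X_N=\binom{N+d-1}{N}+X_N .
\]
The sides of finite boxes have length $k_a$ or $\ell$. For $k\le\ell$ the Jordan block of size $k$ is $J_k$, and $\partial^\ell=0$ on tensor products of such blocks by the $q$-binomial theorem. A vector of $J_k\otimes F$ killed by $\partial$ is determined by its component in $v_0\otimes F$. So $J_k\otimes F$ has at most $\dim F$ blocks, and so does $F\otimes J_k$. This has two consequences.
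\begin{itemize}
\item A product with a factor $J_\ell$ has only blocks of size $\ell$.
\item For $k<\ell$, the module $J_k\otimes J_2$ is the sum of $J_{k+1}$ and of $J_{k-1}$ shifted by $1$. Indeed $\partial^k(v_{k-1}\otimes v_1)\neq0$, because $[k]\ne0$.
\end{itemize}
By recursion, all blocks of $J_2^{\otimes S}$ of size less than $\ell$ are centered at degree $S/2$, and the first box $\bigotimes_aJ_{k_a}$ is a direct summand of $J_2^{\otimes S}$. Every other finite box has a factor $J_\ell$. Put $c=(S+1)/2$. A block of size less than $\ell$ thus occupies degrees $p,\dots,p'-1$ with
\[
c-\ell/2<p<c<p'<c+\ell/2 .
\]
Hence $B_j=X_{j+\ell}$, that is $g_j=X_{j+\ell}-X_j$, whenever $j+\ell\le c$ or $j>c$. If $N\le c$ we sum this over $j=N-i\ell$, $i\ge1$. If $N>c$ we sum it over $j=N+i\ell$, $i\ge0$. This gives the stated value of $X_N$.
\end{proof}

\section{Examples of applications}

\subsection{Application: polynomial potentials}

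Let $V$ be a polynomial of degree $d+1\ge2$ and $\BB=\emptyset$. For every $\beta\in\CC$, the moments $E(x^\mu)$, $\mu\in A_{N,d}$, can be prescribed freely, and they determine the solution.

For $\Re\beta\ge0$, the integrals over the cells $\gamma^n$ form a basis of solutions. At $\beta=2$ this is Eynard's theorem, and $\beta=1,4$ give its orthogonal and symplectic analogues.

One may instead give each eigenvalue its own parallel copy of a thimble. By Appendix \ref{appchains} the integral is then $\prod_aM^*_{n_a}\,\EE_{e_n}$. By \eqref{Mstar}, these integrals form a basis if and only if $\beta/2$ is not a positive non-integer rational with denominator at most $N$.

\subsection{Application: a weight with a pole}\label{secpole}

Take $\beta=2$, $N=2$ and $\e^{-V}=x^{-1}\e^{-x^2/2}$. Then $d=2$ and $\dim\LL^\perp=3$. Products of contours give only two independent solutions, since the square of the circle around $0$ gives zero \cite[Section 5]{Ey}. A third solution is
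\[
E(f)=\int_0^\infty f(0,y)\,y\,\e^{-y^2/2}\,dy,
\]
as one checks from \eqref{Q}. One eigenvalue sits at the pole and turns it into a zero, at which the contour of the other eigenvalue may end. So chains which are not products are needed already for $\beta=2$.

\subsection{Application: circular ensembles and jumps of the dimension}

Take $\e^{-V}=x^{\alpha-1}$, $\BB=\{0\}$ and $\beta>0$. Then $d=0$ and $K_N$ is a line. A nonzero solution exists if and only if $r=\alpha+(N-1)\kappa$ is an integer $\le0$. It is then unique up to a factor, and is the circular $\beta$-ensemble with the insertion $\prod_ix_i^{r}$.

Next take $N=2$, $U=0$, and three points with $\alpha_b=-\kappa$. For irrational $\beta$, Theorem \ref{thres}(a) gives dimension $3$, with basis the evaluations $f\mapsto f(b,b)$. For $\beta=1$ we have $\ell=2$, $k_a=k_a'=2$ and $S=3$. Theorem \ref{thres}(b) then gives dimension $3+g_0=4$.

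\section{Conclusion}

For one family of eigenvalues with rational $V'$, the loop equations have no solutions other than integrals, whatever $\beta$ and the exponents are, and their number is known in all cases. We have not treated the $\beta$-deformations of the 2-matrix model and of the chain of matrices. For $r_\infty=0$ we have removed the factor $\e^{-tp_1}$ only in the convergent range. We expect that bounded chains always suffice, but do not prove it.

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{growth}}\label{appgrowth}

Let $\delta(\lambda)=\sum_{i<j}|\lambda_i-\lambda_j|$ and $\omega(\lambda)=\Lambda^{|\lambda|}2^{\delta(\lambda)}$, with $\Lambda>2^N$ to be chosen. Define the norm $\|\sum c_\lambda x^\lambda\|=\sum|c_\lambda|\,\omega(\lambda)$. Lowering one exponent by $1$ multiplies $\omega$ by at most $\epsilon=2^N/\Lambda$. Multiplication by a fixed polynomial is a bounded operator.

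Divided differences are bounded as well. Indeed for $a>b$,
\[
\frac{x_1^ax_j^b-x_1^bx_j^a}{x_1-x_j}=\sum_{i=0}^{a-b-1}x_1^{a-i-1}x_j^{b+i}.
\]
Replacing the exponents $(a,b)$ by $(a-i,b+i)$ lowers the term $|a-b|$ of $\delta$ by $2\min(i,a-b-i)$. By convexity it does not increase the sum of the other terms. The operator norm is thus at most $2\epsilon\sum_{i\ge0}4^{-i}$.

Write $D=\sum_jD_jx^{d+1-j}$ with $D_0=1$, and fix $\Lambda$ so that $\sum_{j\ge1}|D_j|\epsilon^j\le\frac12$. For $\lambda_1\ge d$ and $g=x^\lambda/x_1^d$ we have
\[
\frac{\partial}{\partial x_1}\big(D(x_1)g\big)=(\lambda_1+1)x^\lambda+\sum_{j\ge1}(\lambda_1+1-j)D_j\,x^\lambda x_1^{-j}.
\]
The other terms of \eqref{dunkl} have degree at most $|\lambda|$ and norm at most $\const\cdot\omega(\lambda)$. Hence $E(x^\lambda)=E(h)$ for a polynomial $h$ with
\[
\deg h\le|\lambda|,\qquad\|h\|\le\Big(\frac12+\frac{\const}{\lambda_1+1}\Big)\omega(\lambda).
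\]
By symmetry we may assume that $\lambda_1$ is the largest exponent. So there is $J_0$ such that $\|h\|\le\frac34\omega(\lambda)$ whenever $|\lambda|>J_0$.

Put $s_J=\max_{|\lambda|\le J}|E(x^\lambda)|/\omega(\lambda)$. Then $s_J\le\max(s_{J_0},\frac34s_J)$, so $s_J\le s_{J_0}$ for all $J$. Since $\delta(\lambda)\le N|\lambda|$, the lemma holds with $L_1=2^N\Lambda$. \qed

\section{Proof of Proposition \ref{chains}}\label{appchains}

Near $\gamma_a$ we use $y=W(x)-W(c_a)$, in a thin closed half-strip around $\RR_+$. For a half arc $y$ is a coordinate, and for a full arc $u=\sqrt y$ is one. If the half-strips are thin enough, these neighbourhoods of the thimbles are disjoint. On them $\e^{-U}$ decays exponentially in $|y|$. Apart from the powers of $y_i$ and $y_i-y_j$ (half arc) or of $u_i-u_j$ (full arc), the other factors of $\Phi\,dx$ are holomorphic and grow at most polynomially. We can therefore treat the arcs one at a time. Write $n=n_a$ and $\alpha_j=\alpha_{a,j}$.

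\subsection{Collapsing contours}

\begin{lemma}\label{collapse}
In the convergent range, and for a suitable branch, the following chains are equivalent to multiples of the cell of ordered points on the arc.
\begin{enumerate}
\item[(a)] $k$ ordered points on one clockwise loop around $\RR_+$ give the factor $\prod_{j=1}^k(1-\e^{2\pi\ii\alpha_j})$.
\item[(b)] Suppose that $j-1$ variables have already been collapsed on the arc. A further variable on a path just above them gives the factor $[j]$. On a clockwise loop around $\RR_+$ it gives $[j](1-\e^{2\pi\ii\alpha_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After collapsing the loop, each point lies on the upper or the lower side of $\RR_+$. Take as reference the branch with all points on the upper side. Put the $j$-th point, counted from $0$, on the lower side. This reverses its orientation, adds $2\pi$ to its argument, and adds $\pi$ to the argument of each of the $j-1$ pairs it forms with nearer points. The factor is $-\e^{2\pi\ii\alpha_1}q^{j-1}=-\e^{2\pi\ii\alpha_j}$, whatever the sides of the other points. We sum over all choices of sides.

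(b) Above the arc, $\arg(y_j-y_i)$ is $0$ or $\pi$ according as $y_j$ is after or before $y_i$. The $j$ relative positions give $1+q+\dots+q^{j-1}$. The same holds on a full arc, with $u$ in place of $y$. On the lower side of a loop these arguments are $2\pi$ or $\pi$, we have $\arg y_j=2\pi$, and the orientation is reversed. This gives $-\e^{2\pi\ii\alpha_1}q^{j-1}[j]$.
\end{proof}

\subsection{The case $\Re\kappa\ge0$}

On a full arc we keep the cell. On a half arc, let $k\le n$ be such that $\Re\alpha_j\le0$ for $j\le k$ and $\Re\alpha_j>0$ for $k<j\le n$. Keep $0<y_{k+1}<\dots<y_n$ on $\RR_+$. Put $y_1,\dots,y_k$, in this order, on the clockwise loop based at $y_{k+1}$ which bounds the rectangle $[-\theta,y_{k+1}]\times[-\theta,\theta]$. Here $\theta=\min(y_{k+1},\epsilon)$ with $\epsilon$ small, and $y_{k+1}=\infty$ if $k=n$.

After integration over the loop, the singularity at the origin is dominated by
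\[
y_{k+1}^{\,k\Re\alpha_k}\prod_{j>k}y_j^{\,\Re\alpha_1+2(j-1)\Re\kappa}\ \frac{dy_j}{y_j}.
\]
The partial sums of the exponents are $j\Re\alpha_j$, $j>k$. So, with $k$ fixed, the integral converges absolutely on the convex set where $\Re\kappa\ge0$ and $\Re\alpha_j>0$ for $j>k$. It is continuous there and holomorphic inside. This set contains the convergent range, where the computation of Lemma \ref{collapse}(a) applies. Hence the arc contributes to $Z_n$ the factor
\[
M_n\ \text{(full arc)},\qquad M_n\prod_{j\le k}(1-\e^{2\pi\ii\alpha_j})\Gamma(\alpha_j)\prod_{j>k}\Gamma(\alpha_j)\ \text{(half arc)}.
\]

\subsection{The case $\Re\kappa<0$}

Choose small numbers $0<\epsilon_1<\dots<\epsilon_n$. On a full arc, put $u_j$ on the path $\xi+\ii\epsilon_j/(1+\xi^2)$, $\xi\in\RR$. The distances between these paths decay only polynomially, so the integral converges for all $\kappa$.

On a half arc, let $k\le n$ be such that $\Re\alpha_j>0$ for $j\le k$ and $\Re\alpha_j\le0$ for $k<j\le n$. For $j\le k$, put $y_j$ on the path $\xi+\ii\epsilon_j\min(\xi,1)$, $\xi>0$. For $j>k$, put it on the clockwise loop at distance $\epsilon_j$ from $\RR_+$. Only $y_1,\dots,y_k$ can approach $0$, and there $|y_i-y_j|$ is comparable to $\max(|y_i|,|y_j|)$. For each ordering of their moduli, the partial sums of the exponents are $j\Re\alpha_j$, $j\le k$. So the integral converges absolutely, and is holomorphic, on the convex set where $\Re\alpha_j>0$ for $j\le k$. This set contains the convergent range. By Lemma \ref{collapse}(b), the arc contributes to $Z_n$ the factor
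\[
M_n^*\ \text{(full arc)},\qquad M_n^*\prod_{j\le k}\Gamma(\alpha_j)\prod_{j>k}(1-\e^{2\pi\ii\alpha_j})\Gamma(\alpha_j)\ \text{(half arc)}.
\]

Finally, $(1-\e^{2\pi\ii\alpha})\Gamma(\alpha)=-2\pi\ii\,\e^{\ii\pi\alpha}/\Gamma(1-\alpha)$ is finite and nonzero for $\Re\alpha\le0$. The same is true of $\Gamma(\alpha)$ for $\Re\alpha>0$, of $M_n$ for $\Re\kappa\ge0$, and of $M_n^*$ for $\Re\kappa<0$. In both cases $Z_n$ is therefore finite and nonzero. \qed

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler, P. van Moerbeke, Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum, Ann. of Math. 153 (2001).

\bibitem{Ao} K. Aomoto, Gauss--Manin connection of integral of difference products, J. Math. Soc. Japan 39 (1987).

\bibitem{Be} M. Bertola, Bilinear semiclassical moment functionals and their integral representation, J. Approx. Theory 121 (2003).

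\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CLZ} L. Cassia, R. Lodin, M. Zabzine, On matrix models and their $q$-deformations, arXiv:2007.10354; Virasoro constraints revisited, arXiv:2102.05682.

\bibitem{Du} C. F. Dunkl, Differential-difference operators associated to reflection groups, Trans. Amer. Math. Soc. 311 (1989).

\bibitem{Et} P. Etingof, Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups, Adv. Math. 229 (2012), arXiv:0911.3208.

\bibitem{Ey} B. Eynard, Solutions of loop equations are random matrices, arXiv:1909.09372.

\bibitem{EKR} B. Eynard, T. Kimura, S. Ribault, Random matrices, arXiv:1510.04430.

\bibitem{FW} G. Felder, C. Wieczerkowski, Topological representations of the quantum group $U_q(sl_2)$, Comm. Math. Phys. 138 (1991).

\bibitem{GT} D. Gaiotto, J. Teschner, Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories, JHEP 12 (2012) 050.

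\bibitem{HLR} B. Haghighat, Y. Liu, N. Reshetikhin, Flat connections from irregular conformal blocks, arXiv:2311.07960.

\bibitem{MR} F. Marcell\'an, I. A. Rocha, Complex path integral representation for semiclassical linear functionals, J. Approx. Theory 94 (1998).

\bibitem{Ma} J. Martel, A homological model for $U_q\mathfrak{sl}(2)$ Verma modules and their braid representations, arXiv:2002.08785.

\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd edition, Elsevier, 2004.

\bibitem{MY} K. Mimachi, M. Yoshida, Regularizable cycles associated with a Selberg type integral under some resonance condition, arXiv:math/0408272.

\bibitem{Ph} F. Pham, La descente des cols par les onglets de Lefschetz, avec vues sur Gauss--Manin, Ast\'erisque 130 (1985).

\bibitem{RT} N. Reshetikhin, V. Turaev, Invariants of 3-manifolds via link polynomials and quantum groups, Invent. Math. 103 (1991).

\bibitem{Va} A. Varchenko, \emph{Special Functions, KZ Type Equations, and Representation Theory}, CBMS 98, AMS, 2003, arXiv:math/0205313.

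\bibitem{KZ} \emph{Resonant $\mathfrak{sl}_2$ KZ homology}, preprint, arXiv:2612.50190.

\end{thebibliography}

\end{document}
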